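\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title{The sharp regularity threshold for monotone Mean Field Games with several populations and local or nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider ergodic Mean Field Games with finitely many populations, diffusion $(-\Delta)^s$, $s\in(1/2,1]$, Hamiltonians of growth $\gamma>1$, and a local monotone coupling of growth $\alpha>0$. All such systems have a smooth solution if $d<2+(2s-1)\gamma'(1+1/\alpha)$. Whenever the opposite strict inequality holds, we construct smooth data for which the equilibrium is unbounded and no classical solution exists. Thus the exponent $\gamma'/(d-2-\gamma')$, reached for $s=1$ through maximal regularity for Hamilton-Jacobi equations, is optimal in this class. Singularities occur in dimension five for quadratic Hamiltonians. For the isotropic Hamiltonian $|p|^\gamma$ with $\gamma$ large, they occur in dimension four if $s=1$ and in dimension three for every $s<1$. None of these dimensions can be lowered.
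\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 35Q89, 35R11, 35F21, 35Q84, 35B65.}

\tableofcontents

\section{Introduction}
This paper concerns the regularity of solutions to the ergodic Mean Field Game system
\begin{equation}\label{mfg}
\begin{cases}
(-\Delta)^su_i+H_i(Du_i)+B_i(x)\cdot Du_i+\lambda_i=f_i(m_1,\dots,m_N)+V_i(x)&\text{in }\T,\\
(-\Delta)^sm_i-\dive\big(m_i(D_pH_i(Du_i)+B_i(x))\big)=0&\text{in }\T,\\
m_i\ge0,\quad\int_\T m_i=1,\quad\int_\T u_i=0,\qquad i=1,\dots,N.
\end{cases}
\end{equation}
Here $s\in(\frac12,1]$, the Hamiltonians $H_i$ are convex and grow like $|p|^\gamma$, and the coupling $f$ grows like $|m|^\alpha$ and is monotone in the sense of Lasry and Lions \cite{LL}. See \cite{C15} for games with several populations. Monotonicity gives uniqueness and penalizes concentration, so it is natural to ask whether it also gives smoothness for every $\alpha$. This question is one of the main motivations of the maximal $L^q$-regularity theory for Hamilton-Jacobi equations, developed in \cite{CG1,CG2} for the Laplacian and by Goffi \cite{G} for fractional diffusion.

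We determine where regularity ends for the class \eqref{mfg}. Set
\[
\kappa=(2s-1)\gamma',\qquad k=\kappa/\alpha,\qquad \gamma'=\gamma/(\gamma-1).
\]
The scaling of the system singles out the rates $m\sim|x|^{-k}$ and $f(m)\sim|Du|^\gamma\sim|x|^{-\kappa}$. The second order estimate of Lasry and Lions bounds $\int Df(m)Dm\cdot Dm$, and so it is incompatible with these rates when $d<2+\kappa+k$. In that range we prove that solutions are smooth. Our main result is that there is no other obstruction: whenever $d>2+\kappa+k$, there are smooth data for which \eqref{mfg} has a solution with exactly these rates and has no bounded solution. The coupling in these examples is independent of $x$ and strongly monotone, and its components are nonnegative.

The construction starts from one population. We look for homogeneous functions $u,m$ that solve the Fokker-Planck equation, and we let the Hamilton-Jacobi equation define the cost $g=(-\Delta)^su+H(Du)$. The other populations are rotated copies of the first one. The resulting vector of costs is a monotone function of the vector of densities provided that the angular correlation of $g$ and $m$ has a strict nondegenerate maximum at angle zero.

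To achieve this, we split $x=(z,y)\in\R^n\times\R^j$ and take $H$ almost independent of $p_y$. Adding to $u$ a large function of $y$ then makes $g$ close to a multiple of a function $G(y)\sim|y|^{-\kappa}$, and it hardly affects the drift. A drift parallel to $\R^n$ can sustain a prescribed density, except near $\{y=0\}$. There the density has to be corrected by about $\eps^{n-k}$ in a cone of aperture $\eps$. This changes the second derivatives of the correlation by about
\[
\eps^{j-\kappa}\cdot\eps^{n-k}\cdot\eps^{-2}=\eps^{d-2-\kappa-k},
\]
which is small precisely above the threshold. For large $\gamma$, the isotropic Hamiltonian $|p|^\gamma$ is almost one-dimensional near a unit vector, and the same argument applies with $n=1$.

The strategy of choosing a singular solution first and the nonlinearity afterwards comes from the counterexamples of Ne\v{c}as \cite{Ne}, \v{S}ver\'ak and Yan \cite{SY}, and Mooney and Savin \cite{MS} in the calculus of variations; the first two also use rotational equivariance. Tao \cite{Tao} used the same strategy for supercritical defocusing Schr\"odinger systems. As in his work, our examples need many components.

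\smallskip
Let us review what is known for $N=1$. For $s=1$, classical solutions were obtained for $\alpha<\gamma'/d$ in \cite{PV} and for $\alpha<\gamma'/(d-\gamma')$ in \cite{C16}. Goffi and Pediconi \cite{GP} reached $\alpha<\gamma'/(d-2-\gamma')$, which is the condition $d<2+\kappa+k$, by combining maximal regularity with the second order estimate. The endpoint has been studied by Kong \cite{K} for $\gamma>2$. If $H=|p|^2$, the Hopf-Cole transform removes all restrictions on $\alpha$ \cite{CLLP}. The survey in \cite{G26} lists smoothness for all $\alpha$ and $\gamma$ as an open problem, and expresses the expectation that it holds in every dimension under quadratic growth. Our results show that no argument which also applies to several populations can go beyond the exponent of \cite{GP}. For $s<1$, unbounded local couplings were treated in \cite{CCDNV} under a restriction on $\gamma$.

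\smallskip
\textit{Outline}. The hypotheses and the theorems are in Section \ref{sec;main}. Section \ref{sec;spaces} contains estimates for homogeneous functions. In Sections \ref{sec;fp} and \ref{sec;hj} we build the density and the value function of one population. In Section \ref{sec;mfg} we construct the coupling and prove the theorems. Appendix \ref{app} contains a lemma used to pass from $\R^d$ to the torus.

\section{Assumptions and main results}\label{sec;main}
We fix $s\in(\frac12,1]$, $\gamma>1$, $\alpha>0$ and write $\Lambda=(-\Delta)^s$. We always assume that $B_i,V_i$ are of class $C^\infty$ on $\T$, that $H_i\in C^\infty(\R^d)$ and $f\in C^\infty(\R^N;\R^N)$, and that for some $C>0$
\begin{gather}
C^{-1}(1+|p|)^{\gamma-2}\,\mathrm{Id}\le D^2H_i(p)\le C(1+|p|)^{\gamma-2}\,\mathrm{Id},\label{H}\tag{H}\\
|Df(v)|\le C(1+|v|)^{\alpha-1},\qquad Df(v)\xi\cdot\xi\ge C^{-1}(1+|v|)^{\alpha-1}|\xi|^2.\label{F}\tag{F}
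\end{gather}

\begin{defn}
A system \eqref{mfg} satisfying these assumptions is \emph{singular} if:
\begin{itemize}
\item[(i)] it has a distributional solution, smooth and with positive densities on $\T\setminus\{0\}$, such that $m_i\simeq|x|^{-k}$ and $|Du_i|^\gamma\simeq|x|^{-\kappa}$ near $0$ for every $i$;
\item[(ii)] it has no distributional solution with $Du_i,m_i\in L^\infty(\T)$ for all $i$.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Let
\begin{equation}\label{super}
d>2+(2s-1)\gamma'\Big(1+\frac1\alpha\Big).
\end{equation}
Then for some $N$ there is a singular system \eqref{mfg}. Its coupling is homogeneous of degree $\alpha$ outside a ball and satisfies $f_i\ge0$ on $[0,\infty)^N$. Outside a ball, $H_i(p)=\frac1\gamma(A_ip\cdot p)^{\gamma/2}$ with $A_i$ positive definite.
\end{thm}

For large $\gamma$ no anisotropy is needed.

\begin{thm}\label{iso}
Let $0<k<\min\{1,d-1-2s\}$. There is $\gamma_0$ such that, for every $\gamma\ge\gamma_0$ and $\alpha=(2s-1)\gamma'/k$, the conclusion of Theorem \ref{main} holds with the same radial Hamiltonian for all populations, equal to $|p|^\gamma/\gamma$ for $|p|\ge1$.
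\end{thm}

The next result shows that \eqref{super} is sharp. For $s=1$, $N=1$ this range is that of \cite{GP}.

\begin{thm}\label{reg}
If $d<2+(2s-1)\gamma'(1+1/\alpha)$, then for every $N$ system \eqref{mfg} has a unique smooth solution.
\end{thm}

\begin{cor}
Given $s$ and $\gamma$, system \eqref{mfg} has a smooth solution for all $\alpha$, all $N$ and all admissible data if and only if $d\le2+(2s-1)\gamma'$.
\end{cor}

For instance, when $s=1$ and $\gamma=2$ there is no singular system for $d\le4$, while for $d\ge5$ the critical exponent is $\alpha=2/(d-4)$. Theorem \ref{iso} applies with $d=4$ if $s=1$, and with $d=3$ if $s<1$.

We stress what is not proved here. The number $N$ in Theorems \ref{main} and \ref{iso} is large and we do not estimate it, so we do not determine the threshold for a single population. We do not claim that $f$ is a gradient. We also leave aside equality in \eqref{super}, and time-dependent problems.

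\section{Functional spaces}\label{sec;spaces}
\subsection{Homogeneous functions}
In Sections \ref{sec;spaces} and \ref{sec;fp}, $\kappa$ and $k$ are any numbers with
\[
\kappa\ge2s-1,\qquad k>0,\qquad d>2+\kappa+k .
\]
The value $\kappa=2s-1$ corresponds to $\gamma=\infty$. We set
\[
\mu=2s-\kappa\le1,\qquad n=\lfloor k\rfloor+1,\qquad j=d-n,
\]
and write $x=(z,y)\in\R^n\times\R^j$, $r=|x|$. Then $n>k$ and $j>\kappa+1$; in particular $j\ge2$. The number $j-2+\mu$ exceeds both $2s-1$ and $k+2s-n$, the latter inequality being equivalent to $d>2+\kappa+k$. Hence we can fix $a$ and $q\in(1,\infty)$ with
\begin{equation}\label{exp}
\max\{2s-1,\,k+2s-n\}<a<2s,\qquad a<\frac jq,\qquad 2-\mu<\frac j{q'} .
\end{equation}

Let $\Sp$ be the unit sphere of $\R^d$. All measures on $\Sp$ and on orthogonal groups are normalized. We identify a homogeneous function with its restriction to $\Sp$, and denote by $\|\cdot\|_{\sigma,q}$ the norm of the Bessel potential space $H^\sigma_q(\Sp)=(1-\Delta_\Sp)^{-\sigma/2}L^q(\Sp)$. These spaces form a complex interpolation scale and agree with $W^{\sigma,q}$ for $\sigma=0,1,2$. Thus, for $0\le\sigma\le2$, the norm is equivalent to the $H^\sigma_q$ norm of the homogeneous extension on an annulus. We write $I$ for the Riesz potential inverting $\Lambda$, whose kernel is $c|x|^{2s-d}$.

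\begin{lemma}\label{riesz}
Let $e\in L^q(\Sp)$ be homogeneous of degree $-k-2s$. Then $Ie$ is homogeneous of degree $-k$, and:
\begin{itemize}
\item[(i)] $\|Ie\|_{2s,q}\le C\|e\|_{0,q}$.
\item[(ii)] If $|e|\le|y|^{-a'}$ on $\Sp$ with $0<a'\le a$, then $\|Ie\|_{C^\sigma(\Sp)}\le C_\sigma$ for $\sigma<2s-a'$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iii)] If $Dw$ is homogeneous of degree $\mu-1$, then $\Lambda w$ is homogeneous of degree $-\kappa$ and $\|\Lambda w\|_{2-2s,q'}\le C\|Dw\|_{1,q'}$.
\end{itemize}
\end{lemma}
\begin{proof}
The integrals converge at $0$ and at infinity because $0<k<d-2s$ and $-d<\mu<2s$. Split $e$, or $w$ minus its mean on $\Sp$, into a part supported in $\{1/4<r<4\}$ and a part vanishing on $\{1/2<r<2\}$. The second part contributes a smooth function near $\Sp$, whose derivatives are controlled by the $L^1(\Sp)$ norm of $e$, or of $Dw$. For the first part, (i) and (iii) are the local mapping properties of $I$ and $\Lambda$ on Bessel potential spaces \cite[Chapter V]{St}. Item (ii) is Morrey's estimate for Riesz potentials, since the integral of $|y|^{-a'}$ on any ball of radius $\rho$ is at most $C\rho^{d-a'}$.
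\end{proof}

If $Y$ is a homogeneous harmonic polynomial of degree $\ell$ on $\R^D$, $D\ge2$, and $-2s<\sigma<D-2s$, Bochner's formula for the Fourier transform \cite[Chapter IV]{SW} gives
\begin{equation}\label{boch}
\Lambda\frac{Y(x)}{|x|^{\ell+\sigma}}=4^s\,\frac{\Gamma(\frac{\ell+\sigma+2s}2)\Gamma(\frac{\ell+D-\sigma}2)}{\Gamma(\frac{\ell+\sigma}2)\Gamma(\frac{\ell+D-\sigma-2s}2)}\,\frac{Y(x)}{|x|^{\ell+\sigma+2s}} .
\end{equation}
Put $\phi(t)=t^\mu/\mu$, or $\phi(t)=\log t$ if $\mu=0$. It follows that in every dimension $D\ge 2$ with $D>\kappa$
\begin{equation}\label{phi}
\Lambda\big(-\phi(|x|)\big)=c|x|^{-\kappa},\qquad c>0 .
\end{equation}

\subsection{Correlation kernels}
For functions $g,m$ on $\Sp$, with spherical harmonic components $g_\ell,m_\ell$, define
\begin{equation}\label{K}
K[g,m](\theta,\theta')=\int_{O(d)}g(R\theta)m(R\theta')\,dR=\sum_{\ell\ge0}\Big(\int_\Sp g_\ell m_\ell\Big)P_\ell(\theta\cdot\theta').
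\end{equation}
Here $P_\ell$ is the Gegenbauer polynomial with $P_\ell(1)=1$.

\begin{defn}
The kernel $K=K[g,m]$ is \emph{peaked} if $K(\theta,\theta)>0$ and, for some $c>0$,
\[
K(\theta,\theta')\le K(\theta,\theta)-c|\theta-\theta'|^2\qquad\text{for all }\theta,\theta'\in\Sp .
\]
\end{defn}

\begin{lemma}\label{kernel}
We have $\|K[g,m]\|_{C^2(\Sp\times\Sp)}\le C\|g\|_{2-2s,q'}\|m\|_{2s,q}$. The pairs with a peaked kernel form an open subset of $H^{2-2s}_{q'}\times H^{2s}_q$.
\end{lemma}
\begin{proof}
Let $J=(1-\Delta_\Sp)^{1-s}$. By \eqref{K}, $K[g,m]=K[Jg,J^{-1}m]$, where $Jg\in L^{q'}$ and $J^{-1}m\in W^{2,q}$. For smooth $g,m$, differentiate under the integral with respect to $\theta'$ and apply H\"older's inequality. Derivatives in $\theta$ reduce to derivatives in $\theta'$, since $K(R\theta,R\theta')=K(\theta,\theta')$. The estimate extends by density. The same invariance forces the gradient of $K$ to vanish on the diagonal, which gives the last claim.
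\end{proof}

\section{Fractional Fokker-Planck equations}\label{sec;fp}
\subsection{Densities driven by a drift parallel to $\R^n$}
Let $Y(y)=y_1^3-3y_1y_2^2$. For a small $\eta>0$ put
\[
t(y)=|y|-\eta\frac{Y(y)}{|y|^2},\qquad F=-\phi(t(y)),\qquad G=\Lambda F,\qquad \tilde m=r^{-k}\Big(1+\eta\frac{y_2}r+\eta\frac{Y(y)}{r^3}\Big).
\]
We call a smooth function $m$, homogeneous of degree $-k$, \emph{admissible} if $m>0$, $\int_\Sp m(\theta)\theta\,d\theta\ne0$, and $K[G,m]$ is peaked.

\begin{lemma}\label{ref}
For $\eta$ small, $G\simeq|y|^{-\kappa}$, $G\in H^{2-2s}_{q'}(\Sp)$, $\Lambda\tilde m>0$, and $\tilde m$ is admissible.
\end{lemma}
\begin{proof}
On functions of $y$ alone, $\Lambda$ acts as the fractional Laplacian of $\R^j$. We have $F=-\phi(|y|)+\eta|y|^{\mu-3}Y+O(\eta^2)$, where the remainder is homogeneous of degree $\mu$ and is estimated in $C^\infty$ of the unit sphere of $\R^j$. By \eqref{boch} and \eqref{phi},
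\[
G=|y|^{-\kappa}\big(c_0+c_3\eta\,Y/|y|^3+O(\eta^2)\big),\qquad c_0,c_3>0 .
\]
Since $|D^2F|\le C|y|^{\mu-2}$, \eqref{exp} gives $DF\in W^{1,q'}(\Sp)$, so Lemma \ref{riesz}(iii) applies. The inequalities $\tilde m>0$ and $\Lambda\tilde m>0$ hold for $\eta=0$, hence for small $\eta$. The term $y_2/r$ makes the first moment of $\tilde m$ nonzero. As $G$ is even in $y_2$, \eqref{K} gives $K[G,\tilde m]=K_0+K_3P_3(\theta\cdot\theta')$ with $K_0,K_3>0$. This kernel is peaked because, for $d\ge3$, $P_3<1$ on $[-1,1)$ and $P_3'(1)>0$.
\end{proof}

From now on $\eta$ is fixed. We say that a nonnegative function \emph{has smooth roots} if all its positive powers are smooth. The group $O(n)$ acts on the variable $z$.

\begin{lemma}\label{flux}
There are an admissible $m_0$ and a smooth field $b_0$, homogeneous of degree $1-2s$, such that $m_0=I\dive(m_0b_0)$. They can be chosen in either of the following ways.
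\begin{itemize}
\item[(A)] $b_0=\chi\beta\,(z,0)$, where $m_0,\chi,\beta$ are $O(n)$-invariant, $\beta$ is smooth and positive on $\{y\ne0\}$, and $\chi$ has degree $0$, has smooth roots, and vanishes near $\{y=0\}\cup\{z=0\}$.
\item[(B)] If $n=1$: $b_0=\beta e_1$, where $\beta$ is smooth and positive on $\Sp$, and $e_1$ is the direction of $z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $0\le\chi_0\le1$ have smooth roots, with $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on $[2,\infty)$.

For (A), set $\omega=\int_0^1\Lambda\tilde m(\tau z,y)\tau^{n-1}d\tau>0$. Then $\dive_z(\omega z)=\Lambda\tilde m$ for $y\neq0$, and on $\Sp$
\[
\omega\le C\int_0^1(\tau+|y|)^{-k-2s}\tau^{n-1}\,d\tau\le C|y|^{-a}.
\]
Let $\chi=\chi_0(|y|/(\eps r))\,\chi_0(|z|/(\eps r))$ and $J_\eps=\chi\omega\,(z,0)$. The function $z\cdot D_z\chi$ is bounded uniformly in $\eps$. Thus $e_\eps=\dive J_\eps-\Lambda\tilde m$ satisfies $|e_\eps|\le C|y|^{-a}$ on $\Sp$ and tends to $0$ almost everywhere. By \eqref{exp}, $e_\eps\to0$ in $L^q(\Sp)$. By Lemma \ref{riesz}, $Ie_\eps$ tends to $0$ in $H^{2s}_q$ and is bounded in a H\"older space, so it also tends to $0$ uniformly. By Lemma \ref{kernel}, the smooth function $m_0=I\dive J_\eps=\tilde m+Ie_\eps$ is admissible for small $\eps$. Take $b_0=J_\eps/m_0$.

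For (B), set $\omega=\int_{-\infty}^z\Lambda\tilde m(\rho,y)\,d\rho$, so that $0<\omega\le C|y|^{1-k-2s}$. Repeat the argument with
\[
J_\eps=\big(\chi_0(|y|/(\eps r))\,\omega+\eps r^{1-k-2s}\big)e_1.\qedhere
\]
\end{proof}

\subsection{Stability of homogeneous solutions}
A perturbation of the drift generally changes the degree of the homogeneous solution. The next lemma restores the degree by means of finitely many parameters. Fix $a_1\in(0,2s-1)$ and set
\[
\|b\|_*=\sup_\Sp|y|^{a_1}\big(|b|+|\dive b|\big).
\]
In case (A), all functions and fields below are understood to be invariant, respectively equivariant, under $O(n)$. In case (B) no symmetry is imposed.

\begin{lemma}\label{stab}
Let $(m_0,b_0)$ be as in Lemma \ref{flux}. There are a finite-dimensional space $Z$ of smooth functions of degree $0$ and constants $C,\epsilon_0>0$ with the following property. Let $\zeta\mapsto b(\zeta)$ be a $\|\cdot\|_*$-continuous family of smooth fields of degree $1-2s$, defined on $Z_0=\{\zeta\in Z:\|\zeta\|_\infty\le1/2\}$, such that
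\[
\epsilon:=\sup_{\zeta\in Z_0}\|b(\zeta)-(1+\zeta)b_0\|_*\le\epsilon_0 .
\]
Then there are $\zeta\in Z_0$ and a smooth $m$ of degree $-k$ with
\[
m=I\dive(m\,b(\zeta)),\qquad\|m-m_0\|_{C^1(\Sp)}+\|m-m_0\|_{2s,q}\le C\epsilon .
\]
\end{lemma}
\begin{proof}
Let $X$ be the space of $C^1$ functions of degree $-k$, and let $T_bm=I\dive(mb)$. By Lemma \ref{riesz}, for some $\sigma>1$,
\begin{equation}\label{T}
\|T_bm\|_{C^\sigma}+\|T_bm\|_{2s,q}\le C\|b\|_*\|m\|_{C^1}.
\end{equation}
Hence $T_{b_0}$ is compact on $X$, and the range of $1-T_{b_0}$ is closed and has finite codimension. Choose smooth functions $h_l$ spanning a complement, and let $Z$ be the span of the $h_l/m_0$. The Fredholm operator
\[
\mathcal L:X\times Z\to X,\qquad\mathcal L(\rho,\zeta)=\rho-T_{b_0}(\rho+\zeta m_0),
\]
is onto, because $\mathcal L(h_l,-h_l/m_0)=h_l$. Let $\mathcal R$ be a bounded right inverse. For $m=m_0+\rho$, the equation $m=T_{b(\zeta)}m$ reads
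\[
\mathcal L(\rho,\zeta)=\mathcal N(\rho,\zeta):=T_{b_0}(\zeta\rho)+T_{b(\zeta)-(1+\zeta)b_0}(m_0+\rho).
\]
By \eqref{T}, $\mathcal R\mathcal N$ is continuous and compact. For a suitable $C$ and small $\epsilon$, it maps the closed ball of radius $C\epsilon$ of $X\times Z$ into itself. Schauder's theorem gives a fixed point. The estimate in $H^{2s}_q$ follows from the equation and \eqref{T}. Finally $m$ is smooth, since $b(\zeta)$ is smooth and $I\dive$ gains $2s-1$ derivatives.
\end{proof}

\section{On fractional Hamilton-Jacobi equations}\label{sec;hj}
\subsection{Homogeneous profiles}
With $\kappa=(2s-1)\gamma'$ and $\mu=2s-\kappa$ we have
\[
(\mu-1)\gamma=-\kappa,\qquad(\mu-1)(\gamma-1)=1-2s,\qquad\mu(\gamma-1)=\gamma-2s .
\]

\begin{defn}
Let $H(p)=\frac1\gamma(Ap\cdot p)^{\gamma/2}$ with $A$ positive definite. A \emph{profile} for $H$ is a pair $(u,m)$ of smooth functions on $\R^d\setminus\{0\}$ such that:
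\begin{itemize}
\item[(P1)] $Du$ is homogeneous of degree $\mu-1$ and never vanishes;
\item[(P2)] $m>0$ is homogeneous of degree $-k$, $\int_\Sp m\,\theta\ne0$, and $m=I\dive(mD_pH(Du))$;
\item[(P3)] $g:=\Lambda u+H(Du)$ is positive and $K[g,m]$ is peaked.
\end{itemize}
\end{defn}

\begin{prop}\label{prof1}
If \eqref{super} holds, then for some $\delta>0$ there is a profile for $H_\delta(p)=\frac1\gamma(|p_z|^2+\delta|p|^2)^{\gamma/2}$.
\end{prop}
\begin{proof}
Take $(m_0,b_0)$ as in Lemma \ref{flux}(A), and $Z_0$ as in Lemma \ref{stab} with $a_1>2s-\gamma$. We shall choose, in this order, $M$ large, $\eps$ small and $\delta$ small. All estimates are on $\Sp$ and are uniform in $\zeta\in Z_0$.

\textit{Step 1. The part that generates the drift}. Write $(1+\zeta)b_0=\psi_\zeta^{\gamma-1}(z/|z|,0)$. The function $\psi_\zeta=\psi_\zeta(|z|,y)\ge0$ has degree $\mu-1$, has smooth roots, and vanishes near $\{y=0\}\cup\{z=0\}$. Hence
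\[
w_\zeta(z,y)=-\int_{|z|}^\infty\psi_\zeta(\rho,y)\,d\rho
\]
is smooth, nonpositive, and homogeneous of degree $\mu$. It vanishes in a fixed conical neighbourhood of $\{y=0\}$, and $D_pH_0(Dw_\zeta)=(1+\zeta)b_0$.

\textit{Step 2. The part that generates the cost}. Let $\nu$ be a smooth probability density supported in $[1,2]$ such that $\Omega(\xi)=\int_\xi^\infty\tau^\mu\nu(\tau)\,d\tau$ has smooth roots. It suffices that $\Omega$ be a multiple of $e^{-1/(2-\xi)}$ for $\xi<2$ close to $2$. Define
\[
F_\eps=\int\min\{F,-\phi(\tau\eps r)\}\,\nu(\tau)\,d\tau=-\int\phi\big(\max\{t(y),\tau\eps r\}\big)\,\nu(\tau)\,d\tau .
\]
This function is smooth on $\R^d\setminus\{0\}$. It satisfies $F_\eps\le F$, with equality outside the cone $L_\eps=\{t(y)<2\eps r\}$. At any point, each minimum is touched from above by one of its two entries, which is smooth near that point. Hence \eqref{phi} and Lemma \ref{ref} give
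\begin{equation}\label{pos}
\Lambda F_\eps>0\ \text{ on }\Sp,\qquad\Lambda F_\eps\ge G\ \text{ outside }L_\eps .
\end{equation}
The set $L_\eps\cap\Sp$ has measure $O(\eps^j)$, and on it $|D^lF_\eps|\le C\eps^{\mu-l}$ for $l=1,2$. By \eqref{exp}, $DF_\eps\to DF$ in $W^{1,q'}$, so $\Lambda F_\eps\to G$ in $H^{2-2s}_{q'}$. Moreover,
\[
D_zF_\eps=-\eps^\mu r^{\mu-2}\,\Omega\Big(\frac{t(y)}{\eps r}\Big)z .
\]
On $L_\eps\cap\Sp$ we have $|z|\simeq1$, and the $z$-derivatives of $t/(\eps r)$ are bounded. The field $D_pH_0(DF_\eps)$ is parallel to $\R^n$, so its divergence involves only $z$-derivatives. Therefore
\begin{equation}\label{small}
\|D_pH_0(DF_\eps)\|_*\le C\eps^{a_1+\gamma-2s}\to0 .
\end{equation}
Interpolation between $L^{q'}$ and $W^{1,q'}$ also gives
\[
\|H_0(DF_\eps)\|_{2-2s,q'}\le C\eps^{\mu\gamma-(2-2s)+j/q'}=C\eps^{\gamma+\mu-2+j/q'}\to0 .
\]

\textit{Step 3. Superposition}. Let $u_\zeta=w_\zeta+MF_\eps$. For small $\eps$, $w_\zeta$ vanishes near $\overline{L_\eps}\cap\Sp$. So $D_zw_\zeta$ and $D_zF_\eps$ have disjoint supports, and
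\begin{align*}
D_pH_0(Du_\zeta)&=(1+\zeta)b_0+M^{\gamma-1}D_pH_0(DF_\eps),\\
g_\zeta:=\Lambda u_\zeta+H_0(Du_\zeta)&=M\Lambda F_\eps+M^\gamma H_0(DF_\eps)+\Lambda w_\zeta+H_0(Dw_\zeta).
\end{align*}
Consequently
\begin{equation}\label{close}
\limsup_{\eps\to0}\,\sup_{\zeta\in Z_0}\|g_\zeta/M-G\|_{2-2s,q'}\le C/M .
\end{equation}
Outside $L_\eps$ we have $g_\zeta\ge MG-C>0$ for large $M$. In $L_\eps$ the function $w_\zeta$ attains its global maximum $0$, so $\Lambda w_\zeta\ge0$, and $g_\zeta>0$ by \eqref{pos}. Finally, $x\cdot DF_\eps<0$ everywhere, and $x\cdot DF_\eps=-t^\mu\le-c$ on the support of $w_\zeta$. For large $M$ it follows that $x\cdot Du_\zeta=\mu w_\zeta+Mx\cdot DF_\eps<0$, which gives (P1).

\textit{Step 4. Strict convexity}. Fix $M$ and $\eps$. We claim that, as $\delta\to0$,
\begin{equation}\label{delta}
H_\delta(Du_\zeta)\to H_0(Du_\zeta),\qquad D_pH_\delta(Du_\zeta)\to D_pH_0(Du_\zeta)\qquad\text{in }C^\infty(\Sp).
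\end{equation}
The function $|D_zu_\zeta|$ has smooth roots, and $D_zu_\zeta=\pm|D_zu_\zeta|z/|z|$ on the two disjoint supports. Hence each derivative of $D_zu_\zeta$ is $O(|D_zu_\zeta|^{1-\sigma})$ for every $\sigma\in(0,1)$. Let $X=(D_zu_\zeta,\sqrt\delta\,Du_\zeta)$. By (P1), $|X|\ge c\sqrt\delta$, so each derivative of $X$ is $O(|X|^{1-\sigma})$ uniformly in $\delta$. The derivatives of order $l$ of $|X|^\gamma$ and $|X|^{\gamma-2}X$ are then $O(|X|^{\gamma-1-l\sigma})$, hence bounded if $\sigma$ is small. Thus the left-hand sides in \eqref{delta} are bounded in every $C^l$. They converge uniformly, and the claim follows.

By \eqref{small} and \eqref{delta}, Lemma \ref{stab} applies to $b(\zeta)=D_pH_\delta(Du_\zeta)$ with $\epsilon$ as small as we wish. It gives $\zeta$ and a function $m$ that satisfies (P2) with $u=u_\zeta$ and is close to $m_0$ in $H^{2s}_q$. By Step 3 and \eqref{delta}, $g=\Lambda u+H_\delta(Du)$ is positive, and by \eqref{close} $g/M$ is close to $G$ in $H^{2-2s}_{q'}$. Lemma \ref{kernel} now gives (P3).
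\end{proof}

\subsection{The isotropic Hamiltonian}
\begin{prop}\label{prof2}
Let $0<k<\min\{1,d-1-2s\}$. For all large $\gamma$ there is a profile for $H(p)=|p|^\gamma/\gamma$.
\end{prop}
\begin{proof}
We use Sections \ref{sec;spaces} and \ref{sec;fp} with the limit values $\kappa=2s-1$ and $\mu=1$. Thus $n=1$, $q'<j$, $F=-t(y)$ and $G\simeq|y|^{1-2s}$. Take $(m_0,b_0)$ as in Lemma \ref{flux}(B) and $Z_0$ as in Lemma \ref{stab}. We choose $M$ large, then $\eps$ small, then $\gamma$ large. All estimates are again uniform in $\zeta\in Z_0$.

\textit{Step 1. The problem for $\gamma=\infty$}. Define the smooth function $W_\zeta$ of degree $0$ by
\[
(1+\zeta)b_0=r^{1-2s}\exp\big(W_\zeta-(2s-1)z^2/r^2\big)e_1 ,
\]
and let $\Phi_\zeta(z,y)=\int_0^zW_\zeta(\rho,y)\,d\rho$. This function has degree $1$, and
\[
|D\Phi_\zeta|\le C\log(2r/|y|),\qquad|D^2\Phi_\zeta|\le C/|y| .
\]
So $\Lambda\Phi_\zeta$ is bounded in $H^{2-2s}_{q'}$. Also $|\Lambda\Phi_\zeta|\le C|y|^{1-2s}$. This is clear for $s=1$; for $s<1$, $\Lambda\Phi_\zeta$ is the Riesz potential of order $2-2s$ of $-\Delta\Phi_\zeta$, and $2-2s<1<j$. Hence, for large $M$, the function $\Psi=\Phi_\zeta+MF$ satisfies on $\Sp$
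\[
\partial_z\Psi=W_\zeta,\qquad\Lambda\Psi\ge cM,\qquad\|\Lambda\Psi-MG\|_{2-2s,q'}\le C .
\]

\textit{Step 2. Smoothing}. Let $\Psi_\eps(x)$ be the average of $\Psi(Rx)$ with respect to a standard mollifier on $O(d)$ supported in $\{|R-\mathrm{Id}|\le\eps\}$. It is smooth and has degree $1$. Averaging commutes with $\Lambda$, so $\Lambda\Psi_\eps\ge cM$ and $\Lambda\Psi_\eps\to\Lambda\Psi$ in $H^{2-2s}_{q'}$.

For $x\in\Sp$, the law of $Rx$ has density at most $C\eps^{1-d}$ and is supported in a cap of radius $C\eps$. The averages of $|D\Psi(Rx)|$ and $|D^2\Psi(Rx)|$ are therefore $O(M|\log\eps|)$ and $O(M/\eps)$. With $h=Re_1-e_1$, we have
\begin{align*}
\partial_z[\Psi(Rx)]&=(W_\zeta+D\Psi\cdot h)(Rx),\\
\partial_z^2[\Psi(Rx)]&=(\partial_zW_\zeta+2DW_\zeta\cdot h+D^2\Psi\,h\cdot h)(Rx).
\end{align*}
Since $|h|\le\eps$, we get $\partial_z\Psi_\eps\to W_\zeta$ uniformly and in $W^{1,q'}$, and $\partial_z^2\Psi_\eps\to\partial_zW_\zeta$ uniformly. Thus
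\[
\beta_\eps=r^{1-2s}\exp\big(\partial_z\Psi_\eps-(2s-1)z^2/r^2\big)
\]
satisfies $\|\beta_\eps e_1-(1+\zeta)b_0\|_*\to0$. For small $\eps$ it also satisfies $\|\beta_\eps\|_{1,q'}\le C$, with $C$ independent of $M$.

\textit{Step 3. Finite $\gamma$}. Set
\[
u_\zeta=r^{-\frac{2s-1}{\gamma-1}}\Big(z+\frac{\Psi_\eps}{\gamma-1}\Big),
\]
which has the required degree $2s-(2s-1)\gamma'$. In $C^\infty(\Sp)$,
\[
Du_\zeta=e_1+\frac{D\Psi_\eps-(2s-1)z\,x}{\gamma-1}+O(\gamma^{-2}).
\]
Hence (P1) holds for large $\gamma$, and $|Du_\zeta|^{\gamma-2}Du_\zeta\to\beta_\eps e_1$ and $|Du_\zeta|^\gamma\to\beta_\eps$ in $C^\infty(\Sp)$. Apply \eqref{boch} with $\ell=1$ and $\ell+\sigma=(2s-1)/(\gamma-1)$. Since $1/\Gamma$ has a simple zero at $0$,
\[
(\gamma-1)\big(\Lambda u_\zeta+|Du_\zeta|^\gamma/\gamma\big)\to c_{d,s}\,z+\Lambda\Psi_\eps+\beta_\eps\qquad\text{in }C^\infty(\Sp).
\]
For large $M$ and small $\eps$ the limit is positive and, after division by $M$, it lies within $C/M$ of $G$ in $H^{2-2s}_{q'}$. We conclude by Lemma \ref{stab}, with $b(\zeta)=|Du_\zeta|^{\gamma-2}Du_\zeta$, and Lemma \ref{kernel}.
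\end{proof}

\subsection{A scale-invariant Lipschitz estimate}
The following bound is used only for Theorem \ref{reg}.

\begin{lemma}\label{lip}
Let $H$ satisfy \eqref{H}. Every smooth solution of $\Lambda u+H(Du)=h$ on $\T$ satisfies $\|Du\|_\infty^\gamma\le C(1+\|h\|_\infty)$.
\end{lemma}
\begin{proof}
Otherwise there are solutions $u_l$ with $L_l=\|Du_l\|_\infty=|Du_l(x_l)|\to\infty$ and $\|h_l\|_\infty=o(L_l^\gamma)$. Let $\rho_l^{2s-1}=L_l^{1-\gamma}$ and
\[
w_l(x)=\frac{u_l(x_l+\rho_lx)-u_l(x_l)}{L_l\rho_l}.
\]
Then $|Dw_l|\le1=|Dw_l(0)|$ and $\Lambda w_l+L_l^{-\gamma}H(L_lDw_l)\to0$ uniformly on $\R^d$. The identity $w_l=e^{-\Lambda}w_l+\int_0^1e^{-\tau\Lambda}\Lambda w_l\,d\tau$ bounds $Dw_l$ in $C^\sigma(\R^d)$ for $\sigma<2s-1$. Along a subsequence we obtain
\[
\Lambda w+H_\infty(Dw)=0\ \text{ in }\R^d,\qquad|Dw|\le1=|Dw(0)|,
\]
where $H_\infty$ is finite and convex, and $H_\infty(p)\ge c|p|^\gamma$. By Schauder estimates, all $1$-Lipschitz solutions of this equation are classical. Modulo constants, they form a compact set in $C^1_{loc}$.

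Fix $\xi\in\R^d$ and let $S=\sup_x(w(x+\xi)-w(x))$. A limit $\tilde w$ of translates of $w$ attains this supremum at $0$. The function $\tilde w(\cdot+\xi)-\tilde w$ solves a linear equation with bounded drift, so it is identically $S$ by the strong maximum principle. Test the equation for $\tilde w$ with $R^{-d}\varphi(\cdot/R)$, where $\varphi\ge0$ is a cutoff equal to $1$ on $B_2$. This gives $R^{-d}\int_{B_{2R}}|D\tilde w|^\gamma\le CR^{1-2s}\to0$, and hence $S=0$. Since $\xi$ is arbitrary, $w$ is constant, a contradiction.
\end{proof}

\section{Applications to Mean Field Games}\label{sec;mfg}
\subsection{Construction of the coupling}
\begin{prop}\label{coupling}
Let $(u,m)$ be a profile and let $\alpha=\kappa/k$. After multiplying $m$ by a positive constant, there are $R_1,\dots,R_N\in O(d)$ and a map $f$ satisfying \eqref{F} such that
\[
f_i\big(m(R_1x),\dots,m(R_Nx)\big)=g(R_ix)\qquad\text{for small }x\ne0 .
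\]
The map $f$ is homogeneous of degree $\alpha$ outside a ball, and $f_i\ge0$ on $[0,\infty)^N$.
\end{prop}
\begin{proof}
Normalize $m$ so that $K=K[g,m]$ equals $1$ on the diagonal. Let $(R_i)$ be an equidistributed sequence in $O(d)$. On $\R^N$ we use the product $\langle v,v'\rangle=N^{-1}\sum v_iv_i'$, its norm $\|\cdot\|$, and the corresponding gradient $\nabla$. Set
\[
\bm(x)=(m(R_ix))_{i\le N},\qquad\bg(x)=(g(R_ix))_{i\le N}.
\]
In this proof, $c$ and $C$ do not depend on $N$, and $o(1)$ refers to $N\to\infty$. Note that $\langle\bg(\theta),\bm(\theta')\rangle\to K(\theta,\theta')$ in $C^\infty$.

\textit{Step 1. A small correction of the cost}. By equivariance and (P2), there is $e\in\R^d$ with $\int m(R\theta)R^Te\,dR=\theta$ for all $\theta\in\Sp$. Define
\[
Lv=N^{-1}\sum_iv_iR_i^Te,\qquad\text{so that}\qquad L^*\xi=(R_i^Te\cdot\xi)_{i\le N}.
\]
The map $\Xi=L\bm$ has degree $-k$ and converges to $r^{-k-1}x$ in $C^\infty(\Sp)$. For large $N$ it is therefore a diffeomorphism of $\R^d\setminus\{0\}$, with uniform local bounds on its inverse. Define a field $\omega$ of degree $-\kappa$ by the identity of one-forms
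\[
\omega\cdot d\Xi=\langle\bg,d\bm\rangle+kr^{-\kappa-k-1}dr .
\]
The gradient of $K$ vanishes on the diagonal, so $\omega=o(1)$ in $C^\infty(\Sp)$. The map $\tilde\bg=\bg-L^*\omega$ satisfies $\langle\tilde\bg,d\bm\rangle=-kr^{-\kappa-k-1}dr$. On $\Sp$ this says that $\langle\tilde\bg,\bm\rangle=1$ and that $\tilde\bg$ is orthogonal to the tangential derivatives of $\bm$. Hence $\langle\tilde\bg(\theta),\bm(\theta')\rangle-K(\theta,\theta')$ vanishes on the diagonal together with its gradient. It is also $o(1)$ in $C^2$. Since $K$ is peaked,
\[
\langle\tilde\bg(\theta),\bm(\theta')\rangle\le1-c|\theta-\theta'|^2 .
\]

\textit{Step 2. A convex extension}. This step is a variant of a known construction of convex hypersurfaces through a given submanifold; compare \cite{Gh}. Let $\bn=\bm/\|\bm\|$ and $\bq=\tilde\bg-\iota\bn$ on $\Sp$. For a small $\iota>0$ independent of $N$, all components of $\bq$ are at least $c$, and
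\begin{equation}\label{supp}
\begin{split}
\iota\|\bm(\theta')\|+\langle\bq(\theta),\bm(\theta')\rangle&=\langle\tilde\bg(\theta),\bm(\theta')\rangle+\frac\iota2\|\bm(\theta')\|\,\|\bn(\theta)-\bn(\theta')\|^2\\
&\le1-c|\theta-\theta'|^2,
\end{split}
\end{equation}
with equality for $\theta=\theta'$. The function
\[
h_1(v)=\max\Big\{0,\max_{\theta\in\Sp}\langle\bq(\theta),v\rangle\Big\}
\]
is convex, $C$-Lipschitz and homogeneous of degree $1$. By \eqref{supp}, at $v=\bm(\theta')$ the maximum is attained only at $\theta=\theta'$ and is nondegenerate. So $h_1$ is smooth in a conical neighbourhood $U$ of the cone $\mathcal C=\bm(\R^d\setminus\{0\})$, and $\nabla h_1(\bm(\theta))=\bq(\theta)$. Near $[0,\infty)^N\setminus\{0\}$ we have $h_1>0$, so there all components of $\nabla h_1$ are at least $c$ almost everywhere.

Let $h_2$ be a smooth average of $h_1$ over rotations of $\R^N$ close to the identity. Let $\chi$ be a cutoff of degree $0$, supported in $U$ and equal to $1$ near $\mathcal C$. Put
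\[
h=\iota\|v\|+h_2+\chi(h_1-h_2).
\]
Here $h_2$ is convex, and the last term tends to $0$ in $C^2$ of the unit sphere as the averaging shrinks. With a fine enough averaging, $h$ is smooth away from $0$, has degree $1$, and satisfies
\[
h\ge\iota\|v\|,\qquad\|\nabla h\|\le C,\qquad\nabla^2h\ge\frac{\iota}{2\|v\|}\ \text{ on }v^\perp .
\]
All components of $\nabla h$ are at least $c$ on $[0,\infty)^N\setminus\{0\}$. Moreover $h(\bm(\theta))=1$ and $\nabla h(\bm(\theta))=\tilde\bg(\theta)$. Since $\nabla^2h\,v=0$ and $\langle\nabla h,v\rangle=h$, the function $P=h^{\alpha+1}/(\alpha+1)$ satisfies
\[
\nabla^2P=h^\alpha\nabla^2h+\alpha h^{\alpha-1}\nabla h\otimes\nabla h\ge c\|v\|^{\alpha-1},\qquad\nabla P(\bm(x))=\tilde\bg(x).
\]
The second identity uses $k\alpha=\kappa$.

\textit{Step 3. Conclusion}. On $\mathcal C$ we have $|Lv|\ge c\|v\|$. Let $\chi_1$ be smooth, equal to $0$ near $0$ and to $1$ on $[c,\infty)$, and set
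\[
E(v)=\chi_1\big(|Lv|/\|v\|\big)\,L^*\omega\big(\Xi^{-1}(Lv)\big).
\]
This map has degree $\alpha$, and $E(\bm)=\bg-\tilde\bg$. Its differential has norm $o(1)\|v\|^{\alpha-1}$, and each of its components is $o(1)\|v\|^\alpha$. For large $N$, the map $\nabla P+E$ therefore has all the required properties away from $v=0$.

To regularize it at $0$, choose a smooth $\Theta$ with $\Theta'=0$ on $[0,\frac12]$, $\Theta''>0$ on $(\frac12,\infty)$, and $\Theta'(\tau)=\tau^\alpha$ for $\tau\ge1$. Choose cutoffs with $\chi_2=1$ on $[0,1]$, $\chi_2=0$ on $[2,\infty)$, $\chi_3=0$ on $[0,2]$ and $\chi_3=1$ on $[3,\infty)$. For $N$ large and $\iota'>0$ small, the required map is
\[
f=\nabla\big(\Theta(h)+\iota'\chi_2(h)\|v\|^2\big)+\chi_3(h)E .\qedhere
\]
\end{proof}

\subsection{Singular equilibria}
We call a smooth function \emph{flat} if it vanishes to infinite order at $0$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{iso}]
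Take a profile from Proposition \ref{prof1} or \ref{prof2}. In the second case, take $\gamma$ so large that $d>2+\kappa+k$. Let $R_i$ and $f$ be given by Proposition \ref{coupling}.

\textit{Step 1. The Hamiltonians}. Let $\vartheta$ be smooth and even, with $\vartheta''>0$ and $\vartheta(\tau)=\tau^\gamma/\gamma$ for $\tau\ge1$. Set $H_i(p)=\vartheta\big((AR_ip\cdot R_ip)^{1/2}\big)$. These Hamiltonians satisfy \eqref{H}, and they are radial and all equal if $A=\mathrm{Id}$. By (P1), $|Du|\to\infty$ at the origin. Hence $u_i^0=u\circ R_i$ and $m_i^0=m\circ R_i$ satisfy
\[
\Lambda u_i^0+H_i(Du_i^0)=f_i(m^0),\qquad\Lambda m_i^0=\dive\big(m_i^0D_pH_i(Du_i^0)\big)
\]
in a punctured ball. The same holds in the sense of distributions in the whole ball, because each term is homogeneous there of degree greater than $-d$.

\textit{Step 2. Passing to the torus}. Let $\chi$ be a cutoff with small support, equal to $1$ near $0$. Put
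\[
u_i=\chi u_i^0-\int_\T\chi u_i^0,\qquad\bar m_i=\chi m_i^0+c_i(1-\chi),
\]
where $c_i>0$ makes the mass equal to $1$. Changing a function away from $0$ changes its fractional Laplacian by a smooth function near $0$. Thus
\[
\bar e_i=\Lambda\bar m_i-\dive\big(\bar m_iD_pH_i(Du_i)\big)\in C^\infty(\T).
\]
If $s=1$, then $\bar e_i$ vanishes near $0$ and we set $\rho_i=0$. If $s<1$, Lemma \ref{flat} gives a flat $\rho_i$, with zero mean and $|\rho_i|<\frac12\inf\bar m_i$, such that $\bar e_i+\Lambda\rho_i$ is flat. Set $m_i=\bar m_i+\rho_i$. Multiplication by a smooth homogeneous function preserves flatness, so
\[
e_i=\Lambda m_i-\dive\big(m_iD_pH_i(Du_i)\big)
\]
is flat. It also has zero mean.

The flat field $\chi(x)\,x\int_0^1e_i(\tau x)\tau^{d-1}d\tau$ has divergence $e_i$ near $0$. The remainder has zero mean and compact support in the connected manifold $\T\setminus\{0\}$, so it is the divergence of a smooth field compactly supported there. Hence $e_i=\dive J_i$ with $J_i$ flat. Define $\lambda_i=0$ and
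\[
B_i=J_i/m_i,\qquad V_i=\Lambda u_i+H_i(Du_i)+B_i\cdot Du_i-f_i(m_1,\dots,m_N).
\]
The fields $B_i$ are smooth and flat. Near $0$, $V_i$ is the sum of a smooth function and of the flat functions $B_i\cdot Du_i$ and $f_i(m^0)-f_i(m^0+\rho)$. All the data are therefore smooth, and we have a solution of \eqref{mfg} with the stated rates.

\textit{Step 3. There is no bounded solution}. From now on $m=(m_i)$. Suppose that $(\tilde u,\tilde\lambda,\tilde m)$ is a solution with $D\tilde u,\tilde m\in L^\infty$. By the equation, $\Lambda\tilde u\in L^\infty$ as well. Let $b_i,\tilde b_i$ be the drifts of the two solutions, and let $\varphi=u_i-\tilde u_i$. We have $|\Lambda\varphi|\le Cr^{-\kappa}$ and $|D\varphi|\le Cr^{\mu-1}$, and these bounds persist under mollification. Also $m_i+\tilde m_i\le Cr^{-k}$, $|b_i|+|\tilde b_i|\le Cr^{1-2s}$, and $k+\kappa<d$. Dominated convergence gives
\[
\int_\T m_i(\Lambda\varphi+b_i\cdot D\varphi)=\int_\T\tilde m_i(\Lambda\varphi+\tilde b_i\cdot D\varphi)=0 .
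\]
We can now apply the uniqueness argument of \cite{LL}. Multiply the difference of the Hamilton-Jacobi equations by $m_i-\tilde m_i$, integrate, and sum over $i$. With $\mathcal E_i(p,p')=H_i(p')-H_i(p)-D_pH_i(p)\cdot(p'-p)\ge0$, we find
\[
\int_\T(f(m)-f(\tilde m))\cdot(m-\tilde m)+\sum_i\int_\T\big(m_i\mathcal E_i(Du_i,D\tilde u_i)+\tilde m_i\mathcal E_i(D\tilde u_i,Du_i)\big)=0 .
\]
By \eqref{F}, $m=\tilde m$. This is impossible, because $m$ is unbounded.
\end{proof}

\subsection{Smoothness below the threshold}
\begin{proof}[Proof of Theorem \ref{reg}]
We first estimate smooth solutions, writing $b_i=D_pH_i(Du_i)+B_i$. Step 1 contains the usual first and second order estimates. Step 2 is in the spirit of the rescaling argument of \cite{C16}.

\textit{Step 1. Integral bounds}. Integration of the first equation gives $\lambda_i\le C+C\int|m|^\alpha$. Testing it with $m_i$ gives
\[
\lambda_i=\int_\T m_i\big(f_i(m)+V_i+D_pH_i(Du_i)\cdot Du_i-H_i(Du_i)\big).
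\]
By \eqref{H} and \eqref{F}, $D_pH_i\cdot p-H_i\ge c|p|^\gamma-C$ and $f(v)\cdot v\ge c|v|^{\alpha+1}-C$. Summing over $i$, we obtain
\[
\int_\T|m|^{\alpha+1}+\sum_i\int_\T m_i|Du_i|^\gamma\le C .
\]
Next apply $\Delta$ to the first equation, test with $m_i$, and sum. This yields
\[
\sum_i\int_\T m_i(1+|Du_i|)^{\gamma-2}|D^2u_i|^2+\int_\T(1+|m|)^{\alpha-1}|Dm|^2\le C\sum_i\int_\T m_i(1+|Du_i|+|D^2u_i|).
\]
Young's inequality absorbs $|D^2u_i|$ at the price of $\int m_i(1+|Du_i|)^{2-\gamma}$, which is bounded since $2-\gamma<\gamma$. So $(1+|m|)^{(\alpha+1)/2}$ is bounded in $H^1(\T)$. It follows that $\|m\|_{L^{\bar q}}\le C$, with $\bar q=(\alpha+1)d/(d-2)$ if $d\ge3$ and with any finite $\bar q$ if $d\le2$. By hypothesis we may assume $\alpha d<\kappa\bar q$.

\textit{Step 2. Uniform bounds}. Let $M=1+\|m\|_\infty$. Evaluating the first equation at the extrema of $u_i$ gives $|\lambda_i|\le CM^\alpha$. Apply Lemma \ref{lip} and absorb $B_i\cdot Du_i$. We get $\|Du_i\|_\infty^\gamma\le CM^\alpha$, and hence $\|b_i\|_\infty\le CM^{\alpha/\gamma'}$. For $\tau\le1$, the identity $m_i=e^{-\tau\Lambda}m_i+\int_0^\tau e^{-\sigma\Lambda}\dive(m_ib_i)\,d\sigma$ implies
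\[
\|m_i\|_\infty\le C\tau^{-\frac d{2s\bar q}}+C\tau^{1-\frac1{2s}}M^{\alpha/\gamma'}\|m_i\|_\infty .
\]
Choose $\tau^{1/(2s)}=cM^{-\alpha/\kappa}$ with $c$ small. Then $M\le CM^{\alpha d/(\kappa\bar q)}$, so $M\le C$. Bounds in every $C^l$ follow by iterating Schauder estimates: each iteration improves the regularity of $(Du,m)$ by any amount smaller than $2s-1$.

\textit{Step 3. Existence and uniqueness}. Replace $(B,V)$ by $\tau(B,V)$, $\tau\in[0,1]$. For $\tau=0$ there is a constant solution. The set of $\tau$ for which a smooth solution with positive densities exists is closed, by Steps 1 and 2 and the strong maximum principle. To see that it is open, consider the linearization
\[
(\varphi,\ell,\rho)\mapsto\Big(\Lambda\varphi_i+\ell_i+b_i\cdot D\varphi_i-Df_i(m)\cdot\rho,\ \ \Lambda\rho_i-\dive(m_iD^2H_i\,D\varphi_i)-\dive(\rho_ib_i)\Big)_i .
\]
For $l$ large, it maps $H^{l+2}_0\times\R^N\times H^{l+2s}_0$ to $H^{l+2-2s}\times H^l_0$, where the subscript denotes zero mean. Since $2s>1$, the terms containing $b_i$ or $Df_i$ are compact, and the others form a triangular isomorphism. On the kernel,
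\[
\int_\T Df(m)\rho\cdot\rho+\sum_i\int_\T m_iD^2H_i\,D\varphi_i\cdot D\varphi_i=0,
\]
so the kernel is trivial. The implicit function theorem applies, and we reach $\tau=1$. Uniqueness follows from the last identity in the proof of Theorem \ref{main}.
\end{proof}

\appendix
\section{Flat corrections}\label{app}
The next lemma is a version of Borel's theorem. The freedom it uses is related to that in \cite{DSV}.

\begin{lemma}\label{flat}
Let $s\in(\frac12,1)$, $e\in C^\infty(\T)$ and $\epsilon>0$. There is a flat $\rho\in C^\infty(\T)$, with zero mean and $\|\rho\|_\infty\le\epsilon$, such that $e+\Lambda\rho$ is flat.
\end{lemma}
\begin{proof}
The functions $\partial^\beta|x|^{-d-2s}$ are linearly independent on the annulus $\mathcal A=\{1<|x|<2\}$. Indeed, if $Q(\partial)|x|^{-d-2s}$ vanishes on $\mathcal A$, it vanishes on $\R^d\setminus\{0\}$ by analyticity. Then $Q(i\xi)|\xi|^{2s}$ is a polynomial, which forces $Q=0$. The family remains independent if we add the constant $1$.

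Let $\mathcal K(x)=\sum_{h\in\mathbb Z^d}|x+h|^{-d-2s}$, which is a multiple of the kernel of $\Lambda$ on $\T$. As $\tau\to0$,
\[
\tau^{d+2s+|\beta|}(\partial^\beta\mathcal K)(\tau x)\to\partial^\beta|x|^{-d-2s}\qquad\text{uniformly on }\mathcal A .
\]
Fix $l\ge0$ and a homogeneous polynomial $Q$ of degree $l$. By linear independence, for small $\tau$ we can prescribe the integrals of a test function against $1$ and against these rescaled kernels, $|\beta|\le l$, with uniform bounds. So there are $\psi_\tau$, with zero mean and bounded in $C_c^\infty(\mathcal A)$, such that $\rho_l=\tau^{l+2s}\psi_\tau(\cdot/\tau)$ satisfies
\[
\Lambda\rho_l=Q+O(|x|^{l+1})\ \text{ at }0,\qquad\|\rho_l\|_{C^l}\le C\tau^{2s}.
\]
Inductively, let $-Q$ be the Taylor term of degree $l$ of $e+\Lambda(\rho_0+\dots+\rho_{l-1})$, and choose $\tau$ so that $\|\rho_l\|_{C^l}\le2^{-l-1}\epsilon$. The series $\rho=\sum_l\rho_l$ converges in $C^\infty(\T)$ and has the required properties.
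\end{proof}

\begin{thebibliography}{99}
\bibitem{CLLP} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, Long time average of mean field games, \emph{Netw. Heterog. Media} 7 (2012).
\bibitem{CCDNV} A. Cesaroni, M. Cirant, S. Dipierro, M. Novaga, E. Valdinoci, On stationary fractional mean field games, \emph{J. Math. Pures Appl.} 122 (2019).
\bibitem{C15} M. Cirant, Multi-population mean field games systems with Neumann boundary conditions, \emph{J. Math. Pures Appl.} 103 (2015).
\bibitem{C16} M. Cirant, Stationary focusing mean-field games, \emph{Comm. Partial Differential Equations} 41 (2016).
\bibitem{CG1} M. Cirant, A. Goffi, On the problem of maximal $L^q$-regularity for viscous Hamilton-Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021).
\bibitem{CG2} M. Cirant, A. Goffi, Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to Mean Field Games, \emph{Ann. PDE} 7 (2021).
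\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, All functions are locally $s$-harmonic up to a small error, \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem{Gh} M. Ghomi, Strictly convex submanifolds and hypersurfaces of positive curvature, \emph{J. Differential Geom.} 57 (2001).
\bibitem{G} A. Goffi, Transport equations with nonlocal diffusion and applications to Hamilton-Jacobi equations, \emph{J. Evol. Equ.} 21 (2021).
\bibitem{G26} A. Goffi, Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and Mean Field Games, arXiv:2603.09515.
\bibitem{GP} A. Goffi, F. Pediconi, Sobolev regularity for nonlinear Poisson equations with Neumann boundary conditions on Riemannian manifolds, \emph{Forum Math.} 35 (2023).
\bibitem{K} F. Kong, Endpoint maximal regularity for superquadratic Hamilton-Jacobi equations and applications to ergodic mean-field games systems, arXiv:2608.25066.
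\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).
\bibitem{MS} C. Mooney, O. Savin, Some singular minimizers in low dimensions in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} 221 (2016).
\bibitem{Ne} J. Ne\v{c}as, Example of an irregular solution to a nonlinear elliptic system with analytic coefficients and conditions for regularity, in \emph{Theory of Nonlinear Operators}, Akademie-Verlag, Berlin, 1977.
\bibitem{PV} E. Pimentel, V. Voskanyan, Regularity for second-order stationary mean-field games, \emph{Indiana Univ. Math. J.} 66 (2017).
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.
\bibitem{SY} V. \v{S}ver\'ak, X. Yan, Non-Lipschitz minimizers of smooth uniformly convex functionals, \emph{Proc. Natl. Acad. Sci. USA} 99 (2002).
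\bibitem{Tao} T. Tao, Finite time blowup for a supercritical defocusing nonlinear Schr\"odinger system, \emph{Anal. PDE} 11 (2018).
\end{thebibliography}

\end{document}
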